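\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\LP}{\textrm{DkS-LP}}
\newcommand{\algbox}[1]{\begin{center}\fbox{\begin{minipage}{14cm}#1\end{minipage}}\end{center}}

\title{One Inequality for High Log-Densities -- a Short Proof of the\\
$O(n^{1/4})$ Approximation for Densest $k$-Subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Densest $k$-Subgraph problem asks for $k$ vertices of an $n$-vertex graph
that span as many edges as possible. Bhaskara, Charikar, Chlamt\'a\v{c}, Feige
and Vijayaraghavan showed that it can be approximated within $O(n^{1/4+\eps})$
in time $n^{O(1/\eps)}$, and within $O(n^{1/4})$ in time $n^{O(\log n)}$. Their
analysis follows a sequence of vertex sets along a caterpillar, and maintains
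two coupled lower bounds whose exponents change at every step.

We give a short, self-contained proof of their theorem. It rests on one upper
bound, of the same form at every step, on the number of vertices that a set
can share with the dense subgraph. The bound is trivial where the search stops,
and it passes from each step to the previous one with no loss. The argument
also gives their guarantee for each rational log-density, and for the same
level of their LP hierarchy, with explicit constants.
\end{abstract}

\section{Introduction}

An instance of Densest $k$-Subgraph (DkS) consists of a graph $G$ on $n$
vertices and an integer $k$. The goal is to choose $k$ vertices whose induced
subgraph has the largest average degree. Under complexity assumptions, the
problem has no PTAS (Khot~\cite{Khot}) and no constant factor approximation
(Manurangsi~\cite{Man}).

On the algorithmic side, Feige, Kortsarz and Peleg~\cite{FKP} obtained a ratio
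slightly below $n^{1/3}$. Bhaskara, Charikar, Chlamt\'a\v{c}, Feige and
Vijayaraghavan~\cite{BCCFV} improved this to $n^{1/4+\eps}$, by transferring to
arbitrary graphs a test for dense subgraphs planted in random graphs. Their
\emph{log-density} method was later adapted to Smallest $m$-Edge
Subgraph~\cite{CDK} and to small set bipartite vertex expansion~\cite{CDM}.
Chlamt\'a\v{c} and Manurangsi~\cite{CM} gave Sherali--Adams integrality gaps
that match its guarantees. The analysis in~\cite{BCCFV} is the simplest earlier
proof of the $n^{1/4+\eps}$ ratio known to us, and our aim is to replace it by
a simpler one.

\subsection{Our results}

We give new proofs of the following two theorems of~\cite{BCCFV}.

\begin{theorem}\label{thm:approx}
For every $0<\eps\le1$, DkS has a deterministic
$O(n^{1/4+\eps})$-approximation algorithm with running time $n^{O(1/\eps)}$.
The hidden constants are absolute. In particular, $\eps=1/\log_2 n$ gives ratio
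$O(n^{1/4})$ in time $n^{O(\log n)}$.
\end{theorem}

The second theorem is the technical core. It corresponds to Theorem~4.5 in the
arXiv version of~\cite{BCCFV}, which is stated informally there as Theorem~1.2.
The relaxation $\LP_t$ is recalled in Section~\ref{sec:lp}.

\begin{theorem}\label{thm:main}
Let $1\le r\le s$ be integers, let $G$ have maximum degree at most $D=n^{r/s}$,
and let $\gamma=\max\{1,kD/n\}$ and $d>0$. Suppose that either
\begin{enumerate}
\item[(a)] $G$ has a nonempty subgraph on at most $k$ vertices with minimum
degree at least $d$, or
\item[(b)] we are given a nonzero solution to $\LP_{r+1}(G,k,d)$.
\end{enumerate}
Then in time $n^{O(r)}$ one can find at most $k$ vertices whose average degree
$d'$ satisfies
\[ \max\{6d',\gamma\}\ \ge\ \frac{d}{2D^{(s-r)/s}}. \]
In case (b), this takes a single pass with fewer than $s$ calls to a greedy
procedure.
\end{theorem}

We do not need $G$ to be bipartite, or $r$ and $s$ to be relatively prime.

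\paragraph{Outline of techniques.}
As in~\cite{BCCFV}, we start from the neighborhood of a vertex and repeatedly
replace the current set $S$ by its neighborhood (a \emph{backbone step}) or by
its intersection with the neighborhood of one vertex (a \emph{hair step}). A
greedy procedure looks for a dense subgraph next to each set. We attach to $S$
a number $M$, its \emph{nominal size}, and stop when $M$ leaves the interval
$(1,n)$. Let $H$ be the dense subgraph, let $\alpha=r/s$, and let
$\rho=\max\{6d',\gamma\}$. The analysis consists of showing that if $H$ is much
denser than $\rho$, then
\[ |S\cap H|\ \le\ \rho\cdot\frac{|S|+M}{M^{\alpha}} \]
throughout the search. This is clear when $M\le1$ or $M\ge n$. It propagates
backwards to the starting sets, where it bounds the degrees in $H$.

The proof in~\cite{BCCFV} runs forwards along a prescribed sequence of steps.
It tracks lower bounds on both $|S\cap H|$ and $|S\cap H|/|S|$ (in LP form),
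and needs an averaging lemma to find a vertex that preserves the two at once.
It must also check that the second bound is large enough to permit each
backbone step, and treat hair steps differently for $|S|<k$ and $|S|\ge k$
(Lemmas~4.2--4.4, Lemma~4.6 and Corollary~4.7 there). All of this is replaced
by Lemma~\ref{lem:main} below. Its inequality is linear in $|S\cap H|$ and
$|S|$, so it can simply be summed over the possible hair steps. Moreover, one
comparison of two set sizes tells us which kind of step to use, so no
precondition has to be maintained.

The two kinds of step, the greedy procedure and the LP are due to~\cite{BCCFV}.
For relatively prime $r<s$, our search runs the greedy procedure on the same
sets as their combinatorial algorithm; our LP rounding chooses its steps by a
different rule from theirs. The removal of high degree vertices comes
from~\cite{FKP}, and the remaining reductions are standard and appear
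in~\cite{BCCFV}. Bounding the mass of a set by a function of its size is
reminiscent of the method of Lov\'asz and Simonovits~\cite{LS}. Related norm
bounds drive the local algorithms of Andersen~\cite{And} and of Kapralov,
\L\k{a}cki, Lattanzi and Weissenberg~\cite{KLLW}, whose output may have many
more than $k$ vertices. Our contribution is the inequality above and its
inductive proof. No outside result is used.

\subsection{Organization of paper}

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:main} proves
Theorem~\ref{thm:main}(a) and deduces Theorem~\ref{thm:approx}.
Section~\ref{sec:lp}, which is not needed for the approximation ratio, proves
Theorem~\ref{thm:main}(b). Appendix~\ref{app} justifies three routine
simplifications.

\section{Notation and some simplifications}\label{sec:notation}

The graph $G=(V,E)$ is simple and has at least one edge, and $2\le k\le n$.
We write $\Gamma(v)$ for the neighborhood of $v$, and
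$\Gamma(S)=\bigcup_{v\in S}\Gamma(v)$. For sets $S,T$, which may overlap, let
\[ e(S,T)=\sum_{j\in T}|S\cap\Gamma(j)|=e(T,S). \]
The \emph{density} of a nonempty set $W$ is its average degree $e(W,W)/|W|$.
In the setting of Theorem~\ref{thm:main} we put $\alpha=r/s$ and
\[ \lambda\ =\ D^{1-\alpha}\ =\ (n/D)^{\alpha}\ =\ n^{\alpha(1-\alpha)}\ \le\ n^{1/4}. \]
Either hypothesis of that theorem forces $d$ to be at most the maximum degree,
so it is trivial when $D<2$. We therefore assume $D\ge2$, which gives
$s\le r\log_2 n$.

The following facts are proved in Appendix~\ref{app}.
\begin{enumerate}
\item A set of density $d>0$ has a nonempty subset that induces minimum degree
at least $d/2$.
\item A set of at most $2k$ vertices can be \emph{trimmed}, by deleting
vertices of minimum degree until at most $k$ remain, with a loss of at most a
factor $3$ in density.
\item To approximate DkS within $12R$, where $R\ge1$, it suffices to find
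\emph{at most} $k$ vertices with density at least $1/R$ times the optimum.
\end{enumerate}

\section{A combinatorial algorithm for arbitrary graphs}\label{sec:main}

\subsection{The algorithm}

We begin with the greedy procedure. On the empty set it returns a single
vertex.

\algbox{\textbf{Local$(S)$}
\begin{itemize}
\item For $\ell=1,\ldots,k$:
\begin{itemize}
\item Let $T_\ell$ consist of $\ell$ vertices of $V$ with the most neighbors in $S$.
\item Let $S_\ell$ consist of $\min\{\ell,|S|\}$ vertices of $S$ with the most
neighbors in $T_\ell$.
\item Trim $S_\ell\cup T_\ell$.
\end{itemize}
\item Return the densest of the $k$ resulting sets.
\end{itemize}}

\begin{lemma}\label{lem:local}
If \emph{Local}$(S)$ returns a set of density at most $\rho/6$, then every set
$T$ with $|T|\le k$ satisfies $e(S,T)\le\rho\max\{|S|,|T|\}$.
\end{lemma}
\begin{proof}
We may assume that $S$ and $T$ are nonempty. For $\ell=|T|$, the two greedy
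choices give
\[ e(S_\ell,T_\ell)\ \ge\ \frac{\min\{\ell,|S|\}}{|S|}\,e(S,T_\ell)
   \ \ge\ \frac{\ell\cdot e(S,T)}{\max\{|S|,\ell\}}. \]
The set $S_\ell\cup T_\ell$ has at most $2\ell$ vertices, so its density is at
least $e(S,T)/(2\max\{|S|,\ell\})$. Trimming loses at most a factor $3$.
\end{proof}

The main algorithm calls Search$(\Gamma(v),D)$ for every $v\in V$. It outputs
the densest set returned by Local, or a single edge if that is better.

\algbox{\textbf{Search$(S,M)$}
\begin{itemize}
\item If $M\le1$ or $M\ge n$, stop.
\item Run Local$(S)$.
\item \textbf{Backbone step:} call Search$(\Gamma(S),\,DM)$.
\item \textbf{Hair steps:} for every $j\in V$, call Search$(S\cap\Gamma(j),\,DM/n)$.
\end{itemize}}

For intuition, $M$ is the size one expects $S$ to have in the random graph
$G(n,D/n)$. The proof assumes no relation between $M$ and $|S|$.

\paragraph{Running time.}
Say that a call is \emph{active} if $1<M<n$, and give the initial calls depth
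$1$. A call at depth $t$ that follows $h$ hair steps has $M=n^{tr/s-h}$, which
we store by its exponent. It is active only if $tr/s$ is not an integer and
$h=\lfloor tr/s\rfloor$. Thus no call at depth $s$ is active, and
\begin{equation}\label{eq:depth}
\text{every active call has } t\le s-1 \text{ and } h\le r-1.
\end{equation}
Along a chain of active calls, the rule $h=\lfloor tr/s\rfloor$ fixes the order
of the two kinds of step. An active call at a given depth is therefore
determined by $v$ and at most $r-1$ further vertices. The total time is
$s\cdot n^{r+O(1)}=n^{O(r)}$.

\subsection{Performance guarantee}

Let $H$ be the vertex set of the subgraph in Theorem~\ref{thm:main}(a), and let
$d'$ be the density of the output. Put
\[ \rho=\max\{6d',\gamma\},\qquad B(S,M)=\rho\cdot\frac{|S|+M}{M^\alpha}. \]
Note that $\rho\ge1$, that $kD/n\le\rho$, and that Lemma~\ref{lem:local}
applies to every active call.

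\begin{lemma}\label{lem:main}
If $d\ge\rho\lambda$, then every call \emph{Search}$(S,M)$ satisfies
$|S\cap H|\le B(S,M)$.
\end{lemma}
\begin{proof}
We use induction from the leaves of the recursion upwards. If $M\le1$, then
$|S\cap H|\le|S|\le B(S,M)$. If $M\ge n$, then
$|S\cap H|\le k\le\rho n^{1-\alpha}\le\rho M^{1-\alpha}\le B(S,M)$.

Now consider an active call, and let $T=\Gamma(S)\cap H$. Each vertex of
$S\cap H$ has at least $d$ neighbors in $T$. Hence, by Lemma~\ref{lem:local},
\begin{equation}\label{eq:chain}
d\,|S\cap H|\ \le\ \sum_{j\in T}|S\cap\Gamma(j)\cap H|
\ \le\ \sum_{j\in T}|S\cap\Gamma(j)|\ \le\ \rho\max\{|S|,|T|\}.
\end{equation}
If $|T|\ge|S|$, we apply the inductive hypothesis to the backbone step. As
$|\Gamma(S)|\le D|S|$, we get
\begin{equation}\label{eq:backbone}
d\,|S\cap H|\ \le\ \rho\,|\Gamma(S)\cap H|
\ \le\ \rho^2\cdot\frac{D|S|+DM}{(DM)^\alpha}\ =\ \rho\lambda\,B(S,M).
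\end{equation}
If $|T|<|S|$, we apply it to the hair step at each $j\in T$ and add up. The
sets $S\cap\Gamma(j)$ have total size at most $\rho|S|$ by~\eqref{eq:chain},
and $|T|\cdot D/n\le kD/n\le\rho$. So
\begin{equation}\label{eq:hair}
d\,|S\cap H|\ \le\ \rho\sum_{j\in T}\frac{|S\cap\Gamma(j)|+DM/n}{(DM/n)^\alpha}
\ \le\ \rho\cdot\frac{\rho|S|+\rho M}{(DM/n)^\alpha}\ =\ \rho\lambda\,B(S,M).
\end{equation}
In both cases, dividing by $d\ge\rho\lambda$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We must show that $d\le2\rho\lambda$, so we may assume $d\ge\rho\lambda$. Take
any $v\in H$. Lemma~\ref{lem:main} gives
$d\le|\Gamma(v)\cap H|\le B(\Gamma(v),D)\le 2\rho D^{1-\alpha}=2\rho\lambda$.
\end{proof}

\subsection{The approximation ratio}

It remains to choose $D$ so that $\gamma$ is not much larger than a density
that we can achieve. Two more calls to Local take care of this.

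\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $s=\lceil1/\eps\rceil$. Let $U$ consist of $k$ vertices of highest degree,
and let $G'$ be obtained from $G$ by deleting the edges that meet $U$. Let
$\Delta$ be the maximum degree of $G'$, and let $r\le s$ be the least positive
integer with $\Delta\le D=n^{r/s}$. Run Local$(V)$ and Local$(U)$ in $G$, and
run the main algorithm in $G'$ if $G'$ has an edge. Keep the set that is
densest in $G$ among these outputs and a single edge, and call its density
$\sigma/6$. Then $\sigma\ge1$, and the time taken is $n^{O(s)}$.

Every vertex of $U$ has degree at least $\Delta$ in $G$, so
Lemma~\ref{lem:local} gives $k\Delta\le e(V,U)\le\sigma n$. Since
$D\le n^{1/s}\max\{\Delta,1\}$, it follows that $\gamma\le\sigma n^{1/s}$.

Let $K$ be an optimal $k$-set, of density $d^*$. Lemma~\ref{lem:local} also
gives $e(U,K)\le\sigma k$, so $K$ has density at least $d^*-2\sigma$ in $G'$.
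If this number is positive, then by fact~1 of Section~\ref{sec:notation},
Theorem~\ref{thm:main}(a) applies to $G'$ with $d=(d^*-2\sigma)/2$. In either
case,
\[ d^*-2\sigma\ \le\ 4\lambda\max\{\sigma,\gamma\}\ \le\ 4\sigma n^{1/4+\eps}. \]
Thus our set has at most $k$ vertices and density at least
$d^*/(36n^{1/4+\eps})$. Fact~3 finishes the proof.
\end{proof}

\section{An LP based algorithm}\label{sec:lp}

The hierarchy of~\cite{BCCFV} is defined as follows. Write
$y(S)=\sum_{i\in S}y_i$. For $t\ge1$, a vector $y\in[0,1]^V$ belongs to
$\LP_t(G,k,d)$ if $y(V)\le k$ and there are numbers $y_{ij}$ with
\[ 0\le y_{ij}=y_{ji}\le y_i \quad\text{and}\quad
   \sum_{j\in\Gamma(i)}y_{ij}\ge d\,y_i \qquad\text{for all } i,j\in V, \]
such that, when $t>1$, the \emph{conditioned} vector
$y^j=(y_{ij}/y_j)_{i\in V}$ belongs to $\LP_{t-1}(G,k,d)$ for every $j$ with
$y_j>0$. A solution is given together with all these auxiliary numbers. Even
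when $t=1$, we have $y^j\in[0,1]^V$ and $y^j(\Gamma(j))\ge d$; in particular
$y^j\ne0$.

The rounding algorithm follows one branch of Search, making the same case
distinction as the proof of Lemma~\ref{lem:main}.

\algbox{\textbf{Round$(y)$}
\begin{itemize}
\item Choose $v$ with $y_v>0$, and set $(S,M,y)\leftarrow(\Gamma(v),D,y^v)$.
\item While $1<M<n$:
\begin{itemize}
\item Run Local$(S)$.
\item If $y(\Gamma(S))\ge|S|$, set $(S,M,y)\leftarrow(\Gamma(S),DM,y)$.
\item Otherwise, among the $j$ with $y_j>0$ choose one that maximizes
\[ \frac{y^j(S\cap\Gamma(j))}{|S\cap\Gamma(j)|+DM/n}, \]
and set $(S,M,y)\leftarrow(S\cap\Gamma(j),DM/n,y^j)$.
\end{itemize}
\item Output the densest set found, or a single edge if that is better.
\end{itemize}}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By~\eqref{eq:depth}, the loop runs fewer than $s$ times, and at the start of
each iteration $y$ has been conditioned at most $r$ times. So at that point $y$
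still lies in some $\LP_t$ with $t\ge1$. Define $\rho$ and $B$ as before from
the output of Round, and assume $d\ge\rho\lambda$. We show by backward
induction that $y(S)\le B(S,M)$ in every state. For the first state this reads
$d\le y^v(\Gamma(v))\le2\rho\lambda$, as required.

If the last state has $M\le1$, then $y(S)\le|S|\le B(S,M)$. If it has $M\ge n$,
then it was not reached by a hair step, so $y(S)\le k\le B(S,M)$.

In any earlier state, we have the following analogue of~\eqref{eq:chain}, where
the sums range over $j$ with $y_j>0$:
\begin{equation}\label{eq:lpchain}
d\,y(S)\ \le\ \sum_j y_j\,y^j(S\cap\Gamma(j))
\ \le\ \sum_j y_j\,|S\cap\Gamma(j)|\ \le\ \rho\max\{|S|,y(\Gamma(S))\}.
\end{equation}
The first inequality is the sum of the degree constraints over $i\in S$, and
the second holds as $y^j\le1$. For the third, let $b=y(\Gamma(S))\le k$. Moving
this weight to the vertices with the most neighbors in $S$ shows that the sum
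is at most the linear interpolation at $b$ between $e(S,T_{\lfloor b\rfloor})$
and $e(S,T_{\lceil b\rceil})$, where $T_0=\emptyset$. Lemma~\ref{lem:local}
bounds both values, and $x\mapsto\max\{|S|,x\}$ is affine between consecutive
integers.

If the next step is a backbone step, then~\eqref{eq:lpchain} and the inductive
hypothesis give, as in~\eqref{eq:backbone},
\[ d\,y(S)\ \le\ \rho\,y(\Gamma(S))\ \le\ \rho\,B(\Gamma(S),DM)\ \le\ \rho\lambda\,B(S,M). \]
If it is a hair step, then $y^j(S\cap\Gamma(j))\le B(S\cap\Gamma(j),DM/n)$
holds for the chosen $j$, and by maximality it holds for every $j$ with
$y_j>0$. Using~\eqref{eq:lpchain} and $y(V)\le k$, we get as
in~\eqref{eq:hair}
\[ d\,y(S)\ \le\ \rho\sum_j y_j\,\frac{|S\cap\Gamma(j)|+DM/n}{(DM/n)^\alpha}
   \ \le\ \rho\cdot\frac{\rho|S|+\rho M}{(DM/n)^\alpha}\ =\ \rho\lambda\,B(S,M). \]
Dividing by $d\ge\rho\lambda$ completes the induction.
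\end{proof}

\appendix
\section{Simplifications}\label{app}

We prove the three facts listed in Section~\ref{sec:notation}.

\paragraph{1. Minimum degree.}
Let $W$ have density $d>0$. Repeatedly delete a vertex whose current degree is
less than $d/2$. If every vertex were deleted, then fewer than $d|W|/2$ edges
would be deleted in total. But $W$ spans exactly $d|W|/2$ edges.

\paragraph{2. Trimming.}
Deleting a vertex of minimum degree from a set $W$ of size $w>k$ keeps at least
a $(w-2)/w$ fraction of its edges. Hence it does not decrease
$e(W,W)/(w(w-1))$. Going from $w\le2k$ vertices down to $k$ therefore
multiplies the density by at least $(k-1)/(2k-1)\ge1/3$.

\paragraph{3. Exactly $k$ vertices.}
Let $d^*$ be the optimum, and start with $X=\emptyset$. While $|X|<k$ and some
edge of $G$ is not inside $X$, run the given algorithm on $G$ with the edges
inside $X$ removed, and add its output $W$ to $X$. The output spans one of the
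remaining edges, so $X$ grows. There are thus at most $k$ rounds, and at the
end $|X|<2k$.

We claim that the final set has $e(X,X)\ge kd^*/(2R)$. This is clear if
$e(X,X)\ge kd^*/2$. Otherwise, the optimal set retains density at least $d^*/2$
throughout, so the loop ends with $|X|\ge k$. Each round then adds at least
$|W|d^*/(2R)$ to $e(X,X)$ and at most $|W|$ to $|X|$, and the claim follows.
Finally, pad or trim $X$ to exactly $k$ vertices. The resulting density is at
least $d^*/(12R)$.

\end{document}
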